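\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Absolute continuity of blow-up times\\ of stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

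\begin{abstract}
We prove that the blow-up time of a semilinear stochastic heat equation on a torus or a bounded domain is either deterministic or has an absolutely continuous law on $(0,\infty)$. The first case occurs exactly when the noise coefficient vanishes along the solution of the noiseless equation. The coefficients are only locally Lipschitz, with no condition of growth, convexity or ellipticity. The noise may be space-time white, coloured or, if the noise coefficient is non-negative, a single Brownian motion.

The proof traps a change of time between two Cameron--Martin shifts and needs no estimate near the singularity. It also gives densities for quenching times and first passage times.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

We consider the stochastic heat equation
\begin{equation}\label{eq:SHE}
\partial_t u=\Delta u+b(x,u)+\sigma(x,u)\dot W,\qquad u(0)=u_0,
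\end{equation}
on a torus or a bounded domain. The coefficients are locally Lipschitz in $u$ and may grow arbitrarily fast, so the solution exists only up to a random time $\tau$. Whether $\tau$ is finite has been studied at length. With space-time white noise, blow-up can be caused by a drift satisfying Osgood's condition \cite{FG09,FN21}, or by the noise alone when $\sigma(u)=u^\gamma$ with $\gamma>3/2$ \cite{Mue00}.

Much less is known about the law of $\tau$. For one-dimensional diffusions, Karatzas and Ruf \cite{KR16} prove that the distribution function of the explosion time is continuous and characterise it by a parabolic equation; see also \cite{LPV13}. For \eqref{eq:SHE} there are bounds obtained by comparison with scalar quantities, such as exponential functionals of Brownian motion \cite{DL10}. We know of no result which gives a density for $\tau$, or even excludes atoms, in the models of \cite{FG09,Mue00,DL10}.

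\emph{Blow-up times.} Theorem \ref{thm:main} settles this question for all locally Lipschitz coefficients, under a positivity condition on the noise which is automatic for white noise. If $\sigma$ vanishes along the solution of the noiseless equation, then $\tau$ is deterministic. In every other case its law on $(0,\infty)$ has a density. Pardoux and Zhang \cite{PZ93} proved a dichotomy of this form for the value $u(t,x)$ at a fixed point, using Malliavin calculus. That route meets two obstacles here. The variable $\tau$ depends on the solution up to the moment at which all estimates fail. Moreover, the derivative of a stopping time in a Cameron--Martin direction can vanish almost surely even when its law has a density (Example \ref{ex:flat}).

\emph{Quenching and passage times.} We use only that $\tau$ is the exit time from an open, order-convex set of functions. The theorem therefore covers the time at which a singular drift drives the solution to zero \cite{MP99}. It also covers the first time at which $\max_xu(t,x)$, $u(t,x_0)$ or $\int u(t,x)\,dx$ reaches a given level. The closest earlier result in this direction is that of Dalang and Pu \cite{DP20}, on the density of the supremum for the linear equation.

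\emph{Technical results.} The main tool is a deterministic criterion, Proposition \ref{prop:criterion}, for a function of two parameters. One parameter moves the noise along a Cameron--Martin ray and the other changes the speed of time. The criterion says that where the first fails to spread the law of $\tau$, the second succeeds.

Several ingredients are known. Differentiation along Cameron--Martin rays is the viewpoint of Sugita \cite{Sug85}. Imkeller, dos Reis and Salkeld \cite{IRS19} use it for equations with super-linear drift, controlling difference quotients in probability where moments are unavailable; our lower bound on difference quotients is also a bound in probability. The step from a non-zero derivative along a ray to a density is the stratification method \cite{DLS98}. The proof of Proposition \ref{prop:lower} adapts Mueller's positivity argument \cite{Mue91}.

Section \ref{sec:prelim} contains the setting, the linear estimates and the criterion. In Section \ref{sec:main} we state the theorem, test its assumptions on examples and prove it. Section \ref{sec:appl} treats the classical models. The linear estimates are proved in Appendix \ref{app}.

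\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and spaces}

The set $D$ is either a flat torus of dimension $d\ge1$, or a bounded, connected, smooth domain of $\bR^d$ with Dirichlet or Neumann boundary conditions. We write $\cC=C(\bar D)$, ordered pointwise. A function $v\in\cC$ is \emph{compatible} if, in the Dirichlet case, it vanishes on $\partial D$. In the other cases every $v\in\cC$ is compatible.

Let $G_t(x,y)$ be the heat kernel, and let $\varphi>0$ be the principal eigenfunction with $\max\varphi=1$. Thus $\varphi$ is comparable to $\dist(\cdot,\partial D)$ in the Dirichlet case and $\varphi\equiv1$ otherwise. We use the following norms.
\begin{itemize}
\item $|v|_r$ is the norm of $L^r(D)$, and $|v|_\varphi=\sup_D|v|/\varphi\in[0,\infty]$.
\item $\|X\|_p$ is the norm of $L^p(\Omega)$, and $[\Phi]_p=\sup_x\|\Phi(x)\|_p$ for a random field $\Phi$.
\end{itemize}

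Time always ranges over a bounded interval, on which constants may depend. We call a kernel \emph{Gaussian} if its modulus is at most $Ct^{-d/2}e^{-|x-y|^2/(Ct)}$. With $\pi_t=1\wedge(\varphi/\sqrt t)$, one has
\begin{equation}\label{eq:kernel}
C^{-1}e^{-C|x-y|^2/t}\le\frac{t^{d/2}\,G_t(x,y)}{\pi_t(x)\pi_t(y)}\le Ce^{-|x-y|^2/(Ct)},
\end{equation}
see \cite{Zha02,GS11}, and the kernel $t\,\partial_tG_t$ is Gaussian \cite{Ouh05}.

Since $\varphi$ is Lipschitz, $\varphi(y)\le(\varphi(x)+\sqrt t)(1+C|x-y|/\sqrt t)$. Together with \eqref{eq:kernel} this gives, for $0\le\kappa\le\kappa'\le1$,
\begin{equation}\label{eq:weighted}
t^{(\kappa'-\kappa)/2}\,G_t(x,y)\,\varphi(y)^{\kappa}\varphi(x)^{-\kappa'}\quad\text{is Gaussian.}
\end{equation}
The lower bound in \eqref{eq:kernel} gives
\begin{equation}\label{eq:lowerkernel}
G_t(x,y)\frac{\varphi(y)}{\varphi(x)}\ge C^{-1}t^{-d/2}\qquad\text{if }|x-y|\le4\sqrt t\ \text{ and }\ \dist(y,\partial D)\ge\tfrac12\sqrt t.
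\end{equation}
On the torus the distance to the boundary is understood to be infinite.

\subsection{The noise and the coefficients}

We work on a filtered probability space satisfying the usual conditions, with finitely or countably many independent Brownian motions $\beta^k$. The noise is $W=\sum_ke_k\beta^k$, with $e_k\in\cC$.

\begin{assumption}\label{ass:1}
Let $I\subset\bR$ be an open interval.
\begin{enumerate}[(i)]
\item The maps $b,\sigma:\bar D\times I\to\bR$ are continuous, and locally Lipschitz in the second variable uniformly in the first.
\item There is $r\in[1,2]$ with $\theta:=d(1-1/r)<1$ such that
\[
\sum_k\Big(\int_D\phi\,e_k\,dx\Big)^2\le C|\phi|_r^2\qquad\text{for all }\phi\in L^r(D).
\]
\end{enumerate}
\end{assumption}

Condition (ii) holds for space-time white noise when $d=1$, with $r=2$. It holds for every finite family $(e_k)$, with $r=1$. By the Hardy--Littlewood--Sobolev inequality it holds for the covariance $|x-y|^{-\alpha}$ on a domain, for $0<\alpha<2\wedge d$. The spatial Cameron--Martin space is
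\[
\cH=\Big\{\sum_ka_ke_k:\ (a_k)\in\ell^2\Big\},
\]
where the series converges when tested against $L^r(D)$.

For a kernel $K$ and a predictable field $\Phi$, we denote by $\int_0^tK_{t-s}(\Phi_s\,dW_s)$ the field
\[
x\longmapsto\sum_k\int_0^t\Big(\int_DK_{t-s}(x,y)\Phi_s(y)e_k(y)\,dy\Big)d\beta^k_s.
\]
If $K$ is Gaussian, then $|K_t(x,\cdot)|_r^2\le Ct^{-\theta}$. The Burkholder and Minkowski inequalities then give, for $p\ge2$,
\begin{equation}\label{eq:BDG}
\Big[\int_0^tK_{t-s}(\Phi_s\,dW_s)\Big]_p^2+\Big[\int_0^tK_{t-s}\Phi_s\,ds\Big]_p^2\le C\int_0^t(t-s)^{-\theta}[\Phi_s]_p^2\,ds.
\end{equation}
Solutions are understood in the mild sense. For bounded, globally Lipschitz coefficients and $u_0\in\cC$, Picard iteration based on \eqref{eq:BDG} gives a unique solution, which is a Markov process. Its paths in $\cC$ are continuous for $t>0$, and also at $t=0$ if $u_0$ is compatible; see \cite{DZ14} and \eqref{eq:sup} below.

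\subsubsection*{Linear equations}

The difference of two solutions satisfies an equation of the form
\begin{equation}\label{eq:linear}
w(t)=G_tw_0+\int_0^tG_{t-s}(a_sw_s+f_s)\,ds+\int_0^tG_{t-s}(c_sw_s\,dW_s).
\end{equation}
Here $a,c,f$ are bounded predictable fields, $|a|,|c|\le\Lambda$, and $w_0$ is $\mathcal F_0$-measurable with $[w_0]_p<\infty$ for all $p$. In the next two statements the constants depend on $a$ and $c$ only through $\Lambda$. Both are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:linear}
There is $\gamma>0$ such that the following hold for every $T>0$ and all large $p$.
\begin{enumerate}[(i)]
\item $\big\|\sup_{t\le T}|w(t)|_\infty\big\|_p\le C\big(\big\||w_0|_\infty\big\|_p+\sup|f|\big)$.
\item If $f=0$, then $\big\||w(T)|_\varphi\big\|_p\le C[w_0]_p$.
\item Let $t\le T$, $|w_0|\le\varphi$ and $|f|\le\varphi/t$. If $\bar w$ solves \eqref{eq:linear} with $a=c=0$, then $\big\||w(t)-\bar w(t)|_\varphi\big\|_p\le Ct^\gamma$.
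\item If $w_0\ge0$ and $f\ge0$, then $w\ge0$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:lower}
Let $B$ be a ball with closure in $D$, and let $c_0,T,\varepsilon>0$. There is $c_*>0$ such that every solution of \eqref{eq:linear} with $w_0=0$ and $f\ge c_0\1_B$ satisfies
\[
\bP\big[w(T)\ge c_*\varphi\text{ on }D\big]\ge1-\varepsilon.
\]
\end{proposition}

\subsection{Local solutions and their lifetimes}

Let $E$ be the set of $v\in\cC$ with values in $I$. A set $O\subset\cC$ is \emph{order-convex} if $v_-\le v\le v_+$ and $v_\pm\in O$ imply $v\in O$. We fix an open, order-convex set $O\subset E$ and put
\[
O_n=\{v\in O:\ |v|_\infty\le n,\ \dist(v,\cC\setminus O)\ge1/n\}.
\]
These sets are closed and order-convex, and their union is $O$. Each $O_{n+1}$ contains a uniform neighbourhood of $O_n$. The elements of $O_n$ take values in a compact interval $J_n\subset I$, and we choose the $J_n$ increasing.

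For $v\in\cC$, let $u_n^v$ be the solution started from $v$ when $b$ and $\sigma$ are composed with the projection of $\bR$ onto $J_n$. Set
\[
\tau_n(v)=\inf\{t\ge0:u_n^v(t)\notin O_n\},\qquad\tau(v)=\sup_n\tau_n(v).
\]
For $n'\ge n$ one has $u_{n'}^v=u_n^v$ up to $\tau_n(v)$. This defines the solution $u$ of \eqref{eq:SHE} on $[0,\tau(v))$, and we call $\tau(v)$ its \emph{lifetime in $O$}. If $O=E$, it is the maximal existence time. If also $I=\bR$, it is the blow-up time. For $v\notin O$ we have $\tau(v)=0$.

The comparison principle holds outside a null set which depends on the initial data. The next lemma removes this dependence.

\begin{lemma}\label{lem:version}
There is a jointly measurable map $\Theta:\cC\times\Omega\to[0,\infty]$ such that $\Theta(v)=\tau(v)$ almost surely for each $v$, and such that for every $\omega$
\begin{equation}\label{eq:quasiconcave}
\Theta(v)\ge\Theta(v_-)\wedge\Theta(v_+)\qquad\text{whenever }v_-\le v\le v_+.
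\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be a countable dense subset of $\cC$ and define
\[
\Theta(v)=\sup\{\tau(q_-)\wedge\tau(q_+):\ q_\pm\in\mathcal Q,\ q_-<v<q_+\text{ on }\bar D\}.
\]
This map is jointly measurable. To obtain \eqref{eq:quasiconcave}, combine the lower function of a pair admissible for $v_-$ with the upper function of a pair admissible for $v_+$.

Fix $v$. If $q_-<v<q_+$, then Lemma \ref{lem:linear}(iv) gives $u_n^{q_-}\le u_n^v\le u_n^{q_+}$ almost surely. Since $O_n$ is order-convex, $\tau_n(v)\ge\tau_n(q_-)\wedge\tau_n(q_+)$. Hence $\tau(v)\ge\Theta(v)$ almost surely.

Conversely, choose admissible pairs with $|q_\pm^j-v|_\infty\le2^{-j}$. By Lemma \ref{lem:linear}(i), almost surely and for every $n$, the solutions $u_n^{q^j_\pm}$ converge to $u_n^v$ uniformly on bounded time intervals. If $\tau_n(v)>t$, then $u_{n+1}^v$ stays in $O_n$ on $[0,t]$. For large $j$ the solutions $u_{n+1}^{q^j_\pm}$ therefore stay in $O_{n+1}$ on $[0,t]$, and so $\Theta(v)\ge t$.
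\end{proof}

\subsection{A criterion for absolute continuity}

We first record an elementary fact about real functions.

\begin{lemma}\label{lem:dini}
Let $F$ be a function from an interval to $[-\infty,\infty]$, and let $N\subset\bR$ be a null set. The set of points $x$ such that
\[
F(x)\in N\qquad\text{and}\qquad\liminf_{y\downarrow x}\frac{F(y)-F(x)}{y-x}>0
\]
is a null set.
\end{lemma}

\begin{proof}
Let $S_n$ be the set of $x$ with $F(x)\in N$ and $F(y)-F(x)\ge(y-x)/n$ for $x<y<x+1/n$. On the intersection of $S_n$ with an interval of length less than $1/n$, the map $F$ is injective and its inverse is $n$-Lipschitz. That intersection is thus a Lipschitz image of a subset of $N$, hence null. Countably many such sets cover the set in question.
\end{proof}

Let $R=(1,2)\times(0,1)$, with points $(\lambda,\xi)$.

\begin{definition}\label{def:regular}
Let $V:R\to\cC$ be continuous and non-decreasing in $\xi$. A point $(\lambda,\xi)$ is \emph{regular} for $V$ if there is $K>0$ such that, for all small $\eta>0$,
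\begin{equation}\label{eq:regular}
V(\lambda,\xi-K\eta)\le V(\lambda+\eta,\xi)\le V(\lambda,\xi+K\eta).
\end{equation}
\end{definition}

It is enough to test integer $K$ and rational $\eta$, so the regular points form a Borel set.

\begin{proposition}[Criterion for absolute continuity]\label{prop:criterion}
Let $\Theta:\cC\to[0,\infty]$ be a Borel map satisfying \eqref{eq:quasiconcave}. Let $V$ be as in Definition \ref{def:regular}, and suppose that almost every point of $R$ is regular. Then, for every $L>0$ and every Borel null set $N\subset\bR$, the set
\[
Z=\{(\lambda,\xi)\in R:\ \lambda L+\Theta(V(\lambda,\xi))\in N\}
\]
is a null set.
\end{proposition}

\begin{proof}
Put $g=\Theta\circ V$, which is finite on $Z$. Let $Z_0$ be the Borel set of points of $Z$ at which
\[
\frac{g(\lambda,\xi+\delta)-g(\lambda,\xi)}{\delta}\longrightarrow0\qquad\text{as }\delta\to0\text{ through the rationals.}
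\]

Fix $\lambda$. By \eqref{eq:quasiconcave}, the superlevel sets of $g(\lambda,\cdot)$ are intervals. This function is therefore first non-decreasing and then non-increasing, and it is differentiable at almost every point where it is finite. At almost every point of the section of $Z\setminus Z_0$, its derivative is non-zero and its value lies in the null set $N-\lambda L$. Lemma \ref{lem:dini}, applied to $g(\lambda,\cdot)$ and to $-g(\lambda,\cdot)$, shows that this section is null. By Fubini's theorem $Z\setminus Z_0$ is null.

Now let $(\lambda,\xi)\in Z_0$ be regular. For small $\eta>0$, choose a rational $\delta\in[K\eta,2K\eta]$. By \eqref{eq:regular}, the monotonicity of $V$ and \eqref{eq:quasiconcave},
\[
g(\lambda+\eta,\xi)\ge g(\lambda,\xi-\delta)\wedge g(\lambda,\xi+\delta)=g(\lambda,\xi)+o(\eta).
\]
The map $\lambda'\mapsto\lambda'L+g(\lambda',\xi)$ thus has lower right derivative at least $L$ at $\lambda$, and its value there lies in $N$. By Lemma \ref{lem:dini}, for each fixed $\xi$ the set of such $\lambda$ is null. A second use of Fubini's theorem shows that $Z_0$ is null.
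\end{proof}

\section{Absolute continuity of the lifetime}\label{sec:main}

\subsection{The main result and its assumptions}

We need the noise to be able to push the solution in one direction.

\begin{assumption}\label{ass:2}
Assumption \ref{ass:1} holds, together with one of the following conditions.
\begin{enumerate}[(a)]
\item For every ball $B\subset D$, the space $\cH$ contains a continuous function $h\ge0$, not identically zero, which is supported in $B$.
\item $\sigma\ge0$, and $\cH$ contains a function $h\in\cC$ which is strictly positive in $D$.
\end{enumerate}
\end{assumption}

Condition (a) holds for white noise and for the Riesz covariances above, and it places no restriction on $\sigma$. Condition (b) allows a single Brownian motion.

\begin{theorem}[Absolute continuity of the lifetime]\label{thm:main}
Let Assumption \ref{ass:2} hold. Let $O\subset E$ be open and order-convex, let $u_0\in O$ be compatible, and let $\tau$ be the lifetime in $O$ of the solution of \eqref{eq:SHE}. Denote by $\bar u$ the solution of the equation with $\sigma=0$ and the same initial datum, and by $\bar\tau\in(0,\infty]$ its lifetime in $O$.
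\begin{enumerate}[(i)]
\item If $\sigma(x,\bar u(t,x))=0$ for all $x\in D$ and $t<\bar\tau$, then $\tau=\bar\tau$ almost surely.
\item Otherwise there is a non-negative $\rho\in L^1(0,\infty)$ such that
\[
\bP[\tau\in A]=\int_A\rho(t)\,dt\qquad\text{for every Borel set }A\subset(0,\infty).
\]
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\begin{remark}[Scope]
The mass of $\rho$ is $\bP[\tau<\infty]$, which may be less than one or equal to zero. We do not prove that $\rho$ is bounded or continuous. The argument relies on the comparison principle, so it says nothing about equations that lack one. Compactness of $\bar D$ matters as well: on the real line the blow-up time can vanish almost surely \cite{FKN24}.
\end{remark}

\subsection{Overview of the methodology}

We perturb the equation in two ways during a short initial period. First we run it at speed $\lambda$. By Brownian scaling, this amounts to observing the solution at a later time. Then we add the drift $\xi\sigma h$, with $h\in\cH$ chosen so that $\sigma h\ge0$. By the Cameron--Martin theorem, this preserves null sets.

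Let $V(\lambda,\xi)$ be the state at the end of the period. Although the solution is rough in time, $V$ is Lipschitz in $\lambda$ in every $L^p(\Omega)$, because the same noise is used for all $\lambda$. It also increases in $\xi$ at a rate that is bounded below in probability. A small change of $\lambda$ is therefore trapped between two comparable changes of $\xi$.

What happens after the initial period enters only through \eqref{eq:quasiconcave}. This is why no information on the rate or the shape of the blow-up is needed.

\subsection{Examples}

In the following examples $D=\bR/2\pi\mathbb Z$, $I=\bR$, $\sigma=1$ and $W=e_1\beta$ for one Brownian motion $\beta$.

\begin{example}[The derivative along the ray may vanish]\label{ex:flat}
Let $b=0$, $e_1=1$, $u_0=0$ and $O=\{\max v<1\}$. Then $\tau$ is the time at which $\beta$ reaches $1$. Let $\tau_\xi$ be the same time for $\beta_t+\xi t$. It is monotone in $\xi$, and its finite values are times at which $(\beta_t-1)/t$ equals its running maximum. These times almost surely form a null set, so Lemma \ref{lem:dini} gives $d\tau_\xi/d\xi=0$ for almost every $\xi>0$. Here the density comes entirely from the second half of the proof of Proposition \ref{prop:criterion}.
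\end{example}

\begin{example}[Order-convexity cannot be dropped]
Let $b=0$, $e_1=1$ and $u_0=\cos x$, so that $u=e^{-t}\cos x+\beta_t$. The exit time from the open set $\{\max v-\min v>1\}$ equals $\log2$.
\end{example}

\begin{example}[Positivity of the noise cannot be dropped]
Let $b=1$, $e_1=\cos x$ and $u_0=0$. The spatial mean of $u(t)$ equals $t$. The exit time from the open, order-convex set of functions with mean less than $1$ is therefore $1$, although $\sigma$ never vanishes.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Call $v\in O$ \emph{active} if it is compatible and $\sigma(x,v(x))\ne0$ for some $x\in D$. The main step is the following.

\begin{proposition}\label{prop:active}
If $v$ is active, then $\bP[\tau(v)\in N]=0$ for every Borel null set $N\subset\bR$.
\end{proposition}

We fix an active $v$ until this is proved.

\subsubsection*{Truncation of the coefficients}

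Choose $\eta_0>0$ so small that the closed ball of radius $\eta_0$ around $v$ lies in some $O_n$. Let $\Pi_x$ be the projection of $\bR$ onto $[v(x)-\eta_0,v(x)+\eta_0]$, and put
\[
\tilde b(x,z)=b(x,\Pi_xz),\qquad\tilde\sigma(x,z)=\sigma(x,\Pi_xz).
\]
These coefficients are bounded and globally Lipschitz in $z$.

After decreasing $\eta_0$, there is a ball on which $\tilde\sigma(x,z)$ has a constant sign and stays away from zero, for all $z$. Take $h$ from Assumption \ref{ass:2}. In case (a), take it supported in that ball and change its sign if necessary. In both cases we obtain $h\in\cH\cap\cC$, a ball $B$ with closure in $D$ and $c_0>0$ such that
\begin{equation}\label{eq:source}
\tilde\sigma(x,z)h(x)\ge c_0\1_B(x)\qquad\text{for all }x\in D,\ z\in\bR.
\end{equation}

Let $\tilde u$ be the solution started from $v$ with coefficients $\tilde b,\tilde\sigma$, and let
\[
A_t=\Big\{\sup_{s\le t}|\tilde u(s)-v|_\infty<\eta_0\Big\}.
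\]
On $A_t$ we have $\tau(v)>t$ and $u=\tilde u$ on $[0,t]$. Since $v$ is compatible, $\bP[A_t]\to1$ as $t\to0$.

\subsubsection*{A two-parameter family of solutions}

Fix $L\in(0,1)$. For $\lambda\in[1,2]$, let $y^\lambda$ solve on $[0,L]$
\begin{equation}\label{eq:speed}
y^\lambda(t)=G_{\lambda t}v+\lambda\int_0^tG_{\lambda(t-s)}\tilde b(y^\lambda_s)\,ds+\sqrt\lambda\int_0^tG_{\lambda(t-s)}\big(\tilde\sigma(y^\lambda_s)\,dW_s\big).
\end{equation}
For $\xi\in[0,1]$, let $z^{\lambda,\xi}$ solve on $[L,2L]$
\begin{equation}\label{eq:shift}
\partial_tz=\Delta z+\tilde b(z)+\xi\,\tilde\sigma(z)h+\tilde\sigma(z)\dot W,\qquad z(L)=y^\lambda(L).
\end{equation}
Set $V(\lambda,\xi)=z^{\lambda,\xi}(2L)$ and $t_\lambda=(1+\lambda)L$.

\begin{lemma}\label{lem:law}
The laws of $V(\lambda,\xi)$ and $\tilde u(t_\lambda)$ are equivalent.
\end{lemma}

\begin{proof}
By Brownian scaling, $y^\lambda(L)$ has the law of $\tilde u(\lambda L)$. By the Markov property, $V(\lambda,0)$ then has the law of $\tilde u(t_\lambda)$. Write $h=\sum_ka_ke_k$. Equation \eqref{eq:shift} is the equation with $\xi=0$ driven by the processes $\beta^k_t+\xi a_k(t-L)_+$. Since $(a_k)\in\ell^2$, their joint law on $[0,2L]$ is equivalent to that of the $\beta^k$.
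\end{proof}

\begin{lemma}\label{lem:estimates}
The field $V$ has a version which is continuous from $[1,2]\times[0,1]$ to $\cC$ and non-decreasing in $\xi$. It satisfies
\begin{equation}\label{eq:upper}
\bE\,|V(\lambda',\xi)-V(\lambda,\xi)|_\varphi\le C|\lambda'-\lambda|.
\end{equation}
Moreover, for every $\varepsilon>0$ there is $c_*>0$ such that, for all $\lambda$ and all $\xi<\xi'$,
\begin{equation}\label{eq:lower}
\bP\big[V(\lambda,\xi')-V(\lambda,\xi)\ge c_*(\xi'-\xi)\varphi\big]\ge1-\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
The kernels $G_t$ and $t\,\partial_tG_t$ are Gaussian. For $j\in\{0,\frac12,1\}$, the kernels
\[
\frac{(\lambda')^jG_{\lambda't}-\lambda^jG_{\lambda t}}{\lambda'-\lambda}
\]
are therefore Gaussian, uniformly in $\lambda\ne\lambda'$. Subtract the equations \eqref{eq:speed} for $\lambda$ and $\lambda'$, and let $m(t)=[y^{\lambda'}(t)-y^\lambda(t)]_p$. The terms in which the kernel changes involve only the bounded functions $v,\tilde b,\tilde\sigma$. In the other terms we use the Lipschitz property. By \eqref{eq:BDG},
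\[
m(t)^2\le C|\lambda'-\lambda|^2+C\int_0^t(t-s)^{-\theta}m(s)^2\,ds,
\]
and Gr\"onwall's lemma gives $m(L)\le C|\lambda'-\lambda|$.

On $[L,2L]$, the difference $z^{\lambda',\xi}-z^{\lambda,\xi}$ solves \eqref{eq:linear} with $f=0$. The fields $a$ and $c$ are difference quotients of $\tilde b+\xi\tilde\sigma h$ and of $\tilde\sigma$. Lemma \ref{lem:linear}(ii) yields
\begin{equation}\label{eq:upperp}
\big\||V(\lambda',\xi)-V(\lambda,\xi)|_\varphi\big\|_p\le C|\lambda'-\lambda|,
\end{equation}
which implies \eqref{eq:upper}.

For $\xi<\xi'$, the quotient $(z^{\lambda,\xi'}-z^{\lambda,\xi})/(\xi'-\xi)$ solves \eqref{eq:linear} with zero initial datum and source $f=\tilde\sigma(z^{\lambda,\xi'})h$. The bound $\Lambda$ does not depend on the parameters. In view of \eqref{eq:source}, Proposition \ref{prop:lower} gives \eqref{eq:lower}, and Lemma \ref{lem:linear}(iv) gives $V(\lambda,\xi)\le V(\lambda,\xi')$ almost surely. Lemma \ref{lem:linear}(i) gives
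\[
\big\||V(\lambda,\xi')-V(\lambda,\xi)|_\infty\big\|_p\le C(\xi'-\xi).
\]
Together with \eqref{eq:upperp} for some $p>2$, this allows us to apply Kolmogorov's criterion. The continuous version is non-decreasing in $\xi$ at rational parameters, hence everywhere.
\end{proof}

\subsubsection*{Regularity along the rays}

\begin{lemma}\label{lem:regular}
Almost surely, almost every point of $R$ is regular for $V$.
\end{lemma}

\begin{proof}
Put $m_\lambda(\xi,\xi')=\inf_D\big(V(\lambda,\xi')-V(\lambda,\xi)\big)/\varphi$ for $\xi<\xi'$. We show that, for almost every $(\omega,\lambda,\xi)$, there are $K_1,c_1>0$ such that
\begin{align}
|V(\lambda+\eta,\xi)-V(\lambda,\xi)|_\varphi&\le K_1\eta&&\text{for all small }\eta>0,\label{eq:ptwise1}\\
m_\lambda(\xi-\delta,\xi)\wedge m_\lambda(\xi,\xi+\delta)&\ge c_1\delta&&\text{for all small }\delta>0.\label{eq:ptwise2}
\end{align}
These imply \eqref{eq:regular} with $K=K_1/c_1$. By the continuity of $V$, both properties can be tested on rational $\eta$ and $\delta$. They are thus measurable in $(\omega,\lambda,\xi)$, and we may prove each of them with one parameter fixed.

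\emph{Proof of \eqref{eq:ptwise1}.} Fix $\xi$. For dyadic $\lambda$, sum the $|\cdot|_\varphi$-norms of the increments of $V(\cdot,\xi)$ over the dyadic partition of $[1,\lambda]$ of mesh $2^{-n}$. These sums increase with $n$; let $S(\lambda)$ be their limit. By \eqref{eq:upper} and monotone convergence, $S(2)<\infty$ almost surely. For dyadic $\lambda<\lambda'$ we have
\[
|V(\lambda',\xi)-V(\lambda,\xi)|_\varphi\le S(\lambda')-S(\lambda).
\]
Extend $S$ to a non-decreasing function on $[1,2]$. The norm $|\cdot|_\varphi$ is lower semicontinuous under uniform convergence. Approximating $[\lambda,\lambda']$ from inside by intervals with dyadic endpoints, we see that the inequality holds for all $\lambda<\lambda'$. So \eqref{eq:ptwise1} holds wherever $S$ has a finite derivative, that is, almost everywhere.

\emph{Proof of \eqref{eq:ptwise2}.} Fix $\lambda$, and regard $m_\lambda$ as a function of intervals. It is finite, non-negative and superadditive. Define $f_n=2^nm_\lambda(J)$ on each dyadic interval $J\subset[0,1]$ of length $2^{-n}$. For fixed $\omega$, the sequence $(f_n)$ is a non-negative supermartingale on $[0,1]$ with Lebesgue measure. It converges almost everywhere to an integrable function $f_\infty$, and Fatou's lemma gives
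\begin{equation}\label{eq:density}
m_\lambda(J)\ge\int_Jf_\infty(\xi)\,d\xi
\end{equation}
for dyadic intervals $J$. By superadditivity and approximation from inside, \eqref{eq:density} holds for all intervals.

By \eqref{eq:lower}, the set $\{f_n<c_*\}$ has $\bP\otimes\mathrm{Leb}$-measure at most $\varepsilon$ for every $n$. The same is then true of $\{f_\infty<c_*\}$. As $\varepsilon$ is arbitrary, $f_\infty>0$ almost everywhere. At a Lebesgue point $\xi$ of $f_\infty$ with $f_\infty(\xi)>0$, inequality \eqref{eq:density} gives \eqref{eq:ptwise2} with $c_1=f_\infty(\xi)/2$.
\end{proof}

\subsubsection*{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:active}]
Let $\Theta$ be given by Lemma \ref{lem:version} for the noise $W(2L+\cdot)-W(2L)$. It is independent of $V$. By Lemma \ref{lem:regular}, we may apply Proposition \ref{prop:criterion} for almost every $\omega$, with the null set $N-L$. We obtain
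\[
\int_R\bP\big[t_\lambda+\Theta(V(\lambda,\xi))\in N\big]\,d\lambda\,d\xi=0.
\]
Choose $(\lambda,\xi)$ at which the integrand vanishes, and define the Borel function
\[
\Psi(v')=\bP[t_\lambda+\tau(v')\in N],\qquad v'\in\cC.
\]
By independence, $\Psi(V(\lambda,\xi))=0$ almost surely. By Lemma \ref{lem:law}, also $\Psi(\tilde u(t_\lambda))=0$ almost surely. On $A_{t_\lambda}$ we have $\tau(v)>t_\lambda$ and $u(t_\lambda)=\tilde u(t_\lambda)$. The Markov property gives
\[
\bP\big[\{\tau(v)\in N\}\cap A_{t_\lambda}\big]=\bE\big[\1_{A_{t_\lambda}}\Psi(\tilde u(t_\lambda))\big]=0.
\]
Since $t_\lambda\le3L$, it follows that $\bP[\tau(v)\in N]\le1-\bP[A_{3L}]$. Now let $L\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (i), the function $\bar u$ solves \eqref{eq:SHE} on $[0,\bar\tau)$, and the claim follows from uniqueness.

In case (ii), let $\Omega_0$ be the event that $u(s)$ is not active for any rational $s\in(0,\tau)$. On $\Omega_0$, continuity gives $\sigma(x,u(s,x))=0$ for all $x$ and all $s<\tau$. By the local property of stochastic integrals, $u$ then solves the noiseless equation on $[0,\tau)$, almost surely on $\Omega_0$. Hence $u=\bar u$ and $\tau=\bar\tau$ there. This contradicts the hypothesis of case (ii), so $\bP[\Omega_0]=0$.

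Let $N\subset(0,\infty)$ be a Borel null set. By the Markov property and Proposition \ref{prop:active},
\[
\bP[\tau\in N]\le\sum_{s\in\mathbb Q,\ s>0}\bE\Big[\1_{\{\tau>s,\ u(s)\text{ active}\}}\;\bP[\tau(v)\in N-s]\big|_{v=u(s)}\Big]=0.
\]
The Radon--Nikodym theorem gives $\rho$.
\end{proof}

\section{Applications}\label{sec:appl}

Throughout this section the initial datum is continuous and compatible. In each statement Assumption \ref{ass:2} holds and $\sigma(\cdot,u_0)$ is not identically zero, so Theorem \ref{thm:main}(ii) applies.

\subsection{Blow-up times}

\begin{corollary}
The blow-up time has an absolutely continuous law on $(0,\infty)$ for each of the following Dirichlet problems.
\begin{enumerate}[(i)]
\item $\partial_tu=\partial_x^2u+b(u)+\kappa\dot W$ on an interval, with space-time white noise, $\kappa\ne0$ and any locally Lipschitz $b$.
\item $\partial_tu=\partial_x^2u+|u|^\gamma\dot W$ on an interval, with space-time white noise, $\gamma\ge1$ and $u_0\not\equiv0$.
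\item $du=(\Delta u+|u|^{q})\,dt+\kappa|u|\,d\beta_t$ on a bounded smooth domain of any dimension, with $q>1$, $\kappa>0$ and $u_0\not\equiv0$.
\end{enumerate}
\end{corollary}

In (i), suppose that $u_0\ge0$ and that $b$ is non-negative and convex with $\int^\infty dz/b(z)<\infty$. Then blow-up is almost sure \cite{FG09}, so $\tau$ has a probability density. In (ii), blow-up has positive probability for $u_0\ge0$ and $\gamma>3/2$ \cite{Mue00}. For $u_0\ge0$, equation (iii) is the model of \cite{DL10}. No relation between $q$ and the dimension is required.

\subsection{Quenching and passage times}

\begin{corollary}
Let $u$ solve $\partial_tu=\partial_x^2u+u^{-\alpha}+\dot W$ on the circle, with space-time white noise, $\alpha>0$ and $u_0>0$. The first time at which $\min_xu(t,x)$ reaches zero has an absolutely continuous law on $(0,\infty)$.
\end{corollary}

\begin{proof}
Take $I=(0,\infty)$ and $O=E$. While $u$ stays away from zero the drift is bounded, so $u$ cannot blow up. The lifetime is therefore the time in the statement.
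\end{proof}

This time is finite with positive probability when $\alpha<3$ \cite{MP99}.

\begin{corollary}
Let Assumption \ref{ass:2} hold with $I=\bR$ and globally Lipschitz coefficients, and suppose that $\sigma(\cdot,u_0)\not\equiv0$. Let $\Gamma:\cC\to\bR$ be continuous and non-decreasing, and let $-\infty\le\ell_-<\Gamma(u_0)<\ell_+\le\infty$. The exit time of $\Gamma(u(t))$ from $(\ell_-,\ell_+)$ has an absolutely continuous law on $(0,\infty)$.
\end{corollary}

\begin{proof}
The solution is global, and the set $\{\ell_-<\Gamma<\ell_+\}$ is open and order-convex.
\end{proof}

Examples are $\Gamma(v)=\max v$, $\Gamma(v)=\min v$, $\Gamma(v)=v(x_0)$ and $\Gamma(v)=\int_Dv\,dx$.

\appendix
\section{Proofs}\label{app}

\subsection{Estimates for the linear equation}

Put $\gamma=(1-\theta)/4$, and let $\psi$ be either $1$ or $\varphi$. We first show that, for large $p$, $t_0\le T$ and predictable fields $\Phi,\Phi'$,
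\begin{multline}\label{eq:sup}
\bigg\|\sup_{t\le t_0}\Big|\frac1\psi\Big(\int_0^tG_{t-s}\Phi'_s\,ds+\int_0^tG_{t-s}(\Phi_s\,dW_s)\Big)\Big|_\infty\bigg\|_p\\
\le Ct_0^\gamma\sup_{s\le t_0}\big([\Phi_s/\psi]_p+[\Phi'_s/\psi]_p\big).
\end{multline}
The kernels $K_t(x,y)=G_t(x,y)\psi(y)/\psi(x)$ form a semigroup and are Gaussian by \eqref{eq:weighted}. Hence $|K_tg|_\infty\le Ct^{-d/(2p)}|g|_p$, which settles the Lebesgue integral.

For the stochastic integral we use the factorisation method \cite{DZ14}. Divided by $\psi$, it equals a constant times
\[
\int_0^t(t-s)^{\gamma-1}K_{t-s}Y_s\,ds,\qquad Y_s=\int_0^s(s-s')^{-\gamma}K_{s-s'}\big(\psi^{-1}\Phi_{s'}\,dW_{s'}\big).
\]
As in \eqref{eq:BDG}, $[Y_s]_p\le Cs^\gamma\sup_{s'\le s}[\Phi_{s'}/\psi]_p$. If $p\gamma>1+d/2$, H\"older's inequality bounds the supremum of the first integral by $C|Y|_{L^p([0,t_0]\times D)}$. This proves \eqref{eq:sup}.

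\begin{proof}[Proof of Lemma \ref{lem:linear}]
\emph{Weighted moments.} Let $f=0$, and let $0\le\kappa\le\kappa'\le1$ with $\kappa'-\kappa\le\frac12$. Write $w$ as its Picard series $\sum_jw^{(j)}$, with $w^{(0)}(t)=G_tw_0$, and set $n_j(t)=[w^{(j)}(t)/\varphi^{\kappa'}]_p^2$. By \eqref{eq:weighted} and \eqref{eq:BDG},
\[
n_0(t)\le Ct^{-(\kappa'-\kappa)}[w_0/\varphi^\kappa]_p^2,\qquad n_{j+1}(t)\le C\int_0^t(t-s)^{-\theta}n_j(s)\,ds.
\]
The singularity of $n_0$ is integrable. Iteration, as in the singular Gr\"onwall lemma, shows that $\sum_jn_j^{1/2}$ converges and that
\begin{equation}\label{eq:moments}
[w(t)/\varphi^{\kappa'}]_p\le Ct^{-(\kappa'-\kappa)/2}\,[w_0/\varphi^\kappa]_p.
\end{equation}
For $\kappa=\kappa'$ the same argument allows a source. It adds $Ct\sup_s[f_s/\varphi^\kappa]_p$ to the right-hand side.

\emph{Parts (i)--(iii).} Part (i) follows from \eqref{eq:moments} with $\kappa=\kappa'=0$ and \eqref{eq:sup} with $\psi=1$. Part (iii) follows from \eqref{eq:moments} with $\kappa=\kappa'=1$ and \eqref{eq:sup} with $\psi=\varphi$.

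For (ii), apply \eqref{eq:moments} from time $0$ with $(\kappa,\kappa')=(0,\frac12)$, and then from time $T/4$ with $(\kappa,\kappa')=(\frac12,1)$. This gives
\[
[w(t)/\varphi]_p\le C[w_0]_p\qquad\text{for }T/2\le t\le T.
\]
Now restart the equation at time $T/2$. The two integral terms are bounded by \eqref{eq:sup} with $\psi=\varphi$. For the remaining term, \eqref{eq:weighted} gives $|G_{T/2}g|_\varphi\le C|g|_p$.

\emph{Part (iv).} We follow the usual approximation argument, as in \cite{DMP93}. Let $w^M$ solve \eqref{eq:linear} with the noise $\sum_{k\le M}e_k\beta^k$. This is a linear equation in $L^2(D)$ with bounded coefficients. It\^o's formula for the squared norm of the negative part gives
\[
\bE|(w^M(t))^-|_2^2\le C_M\int_0^t\bE|(w^M(s))^-|_2^2\,ds,
\]
so $w^M\ge0$.

The functions $m_M(t,x)=\|w(t,x)-w^M(t,x)\|_2$ are uniformly bounded, by \eqref{eq:moments}. Moreover,
\[
m_M(t,x)^2\le\varepsilon_M(t,x)+C\int_0^t\big|G_{t-s}(x,\cdot)\,m_M(s,\cdot)\big|_r^2\,ds.
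\]
Here $\varepsilon_M$ is a multiple of the second moment of the part of $\int_0^tG_{t-s}(c_sw_s\,dW_s)$ coming from $k>M$. It tends to zero pointwise, by dominated convergence. By the reverse Fatou lemma, $m=\limsup_Mm_M$ satisfies the same inequality without $\varepsilon_M$. Taking the supremum over $x$ and using Gr\"onwall's lemma gives $m=0$. Hence $w\ge0$.
\end{proof}

\subsection{The lower bound in probability}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $x_0$ be the centre of $B$. For a large integer $m$, put $t_m=T/m$ and $\ell=\sqrt{t_m}$. Let $D_\ell$ be the set of points of $D$ at distance at least $\ell$ from $\partial D$. Define $Y_1=\{x_0\}$, $B_1=B(x_0,\ell/2)$ and
\[
Y_{k+1}=\{y\in D_\ell:\dist(y,Y_k)\le\ell\},\qquad B_{k+1}=\{x\in D:\dist(x,Y_k)<3\ell\}.
\]
The set $B_k$ contains $B(y,\ell/2)$ for every $y\in Y_k$. By \eqref{eq:lowerkernel}, there is $\mu>0$, independent of $k$ and of large $m$, such that
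\begin{equation}\label{eq:spread}
\frac1{t_m}\int_0^{t_m}G_s(\varphi\1_B)\,ds\ge2\mu\varphi\ \text{ on }B_1,\qquad G_{t_m}(\varphi\1_{B_k})\ge2\mu\varphi\ \text{ on }B_{k+1}.
\end{equation}
Since $D$ is smooth and connected, for small $\ell$ the set $D_\ell$ is connected and its intrinsic diameter is bounded independently of $\ell$. Every point of $D$ is within distance $\ell$ of $D_\ell$. Thus $Y_k=D_\ell$ for $k\ge C\sqrt m$, and $B_m=D$ when $m$ is large.

Consider the events
\[
\Omega_k=\big\{w(kt_m)\ge c_0t_m\mu^k\,\varphi\1_{B_k}\big\},\qquad1\le k\le m.
\]
By linearity and Lemma \ref{lem:linear}(iv), $w$ is non-negative. On $[0,t_m]$ it dominates $c_0t_m$ times the solution with zero initial datum and source $\varphi\1_B/t_m$. The first bound in \eqref{eq:spread}, Lemma \ref{lem:linear}(iii) and Markov's inequality give $\bP[\Omega_1^c]\le Cm^{-\gamma p}$.

Next, let $\hat w$ solve \eqref{eq:linear} from time $kt_m$, with the same $a$ and $c$, with datum $\varphi\1_{B_k}$ and with no source. Applying Lemma \ref{lem:linear}(iv) to $\1_{\Omega_k}(w-c_0t_m\mu^k\hat w)$ shows that $w\ge c_0t_m\mu^k\hat w$ on $\Omega_k$ after time $kt_m$. By the second bound in \eqref{eq:spread} and Lemma \ref{lem:linear}(iii), we have $\hat w((k+1)t_m)\ge\mu\varphi$ on $B_{k+1}$ outside an event of probability at most $Cm^{-\gamma p}$. Therefore $\bP[\Omega_k\setminus\Omega_{k+1}]\le Cm^{-\gamma p}$, and
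\[
\bP[\Omega_m^c]\le Cm^{1-\gamma p}.
\]
Fix $p$ with $\gamma p>1$, and then $m$ so large that the right-hand side is at most $\varepsilon$. The claim holds with $c_*=c_0t_m\mu^m$.
\end{proof}

\end{document}
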